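\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{defn}[thm]{{\sc Definition}}
\newtheorem{claim}[thm]{{\sc Claim}}
\newtheorem{prob}[thm]{{\sc Problem}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{{\sc Remark}}
\newtheorem{say}[thm]{}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NS}{NS}

\title[Seshadri constants and nef reductions]{Seshadri constants and nef reductions of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a K\"ahler class on an irreducible symplectic manifold $X$, projective or not. We determine the Seshadri constant of $\omega$ at a very general point, up to a factor depending only on $\dim X$. It is governed either by the volume of $X$ or by the volume of a fibre of a holomorphic Lagrangian fibration. Thus a covering family of small subvarieties forces a Lagrangian fibration. In the limit we obtain a sharp form of Matsushita's theorem on nef reductions for arbitrary real nef classes.
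\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology.

\begin{defn}
An irreducible symplectic manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$ and denote by $q$ the integral Beauville--Bogomolov--Fujiki form.
\end{defn}

\begin{defn}
A Lagrangian fibration of $X$ is a holomorphic map with connected fibres onto a normal projective variety, whose general fibre $A$ has dimension $n$ and satisfies $\sigma|_A=0$.
\end{defn}

Matsushita \cite{Ma1} proved that a non-trivial nef divisor $L$ on a projective $X$ defines a Lagrangian fibration if its nef dimension \cite{BCE} is less than $2n$, that is, if $X$ is covered by curves $C$ with $L\cdot C=0$. On a $K3$ surface the degree does not have to vanish. If $\omega$ is a K\"ahler class and $C$ is a moving irreducible curve with $(\omega\cdot C)^2<2\omega^2$, then the Hodge index theorem shows that $C$ is a fibre of an elliptic fibration. This suggests the following problem.

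\begin{prob}
Suppose that $X$ is covered by subvarieties which are small, compared with $X$, with respect to some K\"ahler class. Does $X$ carry a Lagrangian fibration with small fibres? Can the threshold be chosen to depend only on $n$?
\end{prob}

We answer both questions affirmatively. We measure size as follows. All subvarieties are irreducible, and a very general point is a point outside a countable union of proper analytic subsets.

\begin{defn}
Let $\omega$ be a K\"ahler class on a compact K\"ahler manifold $X$. For a subvariety $Z$ of dimension $d>0$ put $|Z|_\omega=(\int_Z\omega^d)^{1/d}$. The Seshadri constants of $\omega$ are
$$
\eps(\omega,x)=\inf_{Z\ni x}\frac{|Z|_\omega}{(\mult_xZ)^{1/\dim Z}},
\qquad \eps(\omega)=\sup_{x\in X}\eps(\omega,x).
$$
If $X$ is irreducible symplectic, we put $\mu(\omega)=\inf_F|F|_\omega$, where $F$ is either $X$ itself or a smooth fibre of a Lagrangian fibration of $X$.
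\end{defn}

\begin{thm}\label{main}
For every $n$ there is a constant $c(n)>0$ such that the following holds for every irreducible symplectic manifold $X$ of dimension $2n$ and every K\"ahler class $\omega\in H^{1,1}(X,\R)$.
\begin{enumerate}
\item We have $c(n)\,\mu(\omega)\le\eps(\omega)\le\mu(\omega)$.
\item If $\int_X\omega^{2n}=1$, then every subvariety $Z$ of dimension $d>0$ through a very general point satisfies
$$
\int_Z\omega^d\ \ge\ c(n)\,\mu(\omega)^{\min\{d,\,2n-d\}}.
$$
\end{enumerate}
\end{thm}

For a nef class $\alpha$, let $\nu(\alpha|_Z)$ be the largest $k$ with $\int_Z\alpha^k\omega^{\dim Z-k}>0$. Letting the K\"ahler class tend to $\alpha$, we obtain the next theorem.

\begin{thm}\label{nef}
Let $X$ be an irreducible symplectic manifold, $\omega$ a K\"ahler class and $\alpha\in H^{1,1}(X,\R)$ a non-zero nef class. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is a positive real multiple of the pull-back of an ample divisor by a Lagrangian fibration.
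\item A very general point lies on a curve $C$ with $\alpha\cdot C=0$.
\item A very general point lies on a subvariety $Z$ with $2\nu(\alpha|_Z)<\dim Z$.
\item $\eps(\alpha+t\omega)=o(t^{1/2})$ as $t\to0^+$.
\end{enumerate}
\end{thm}

A birational form of Theorem \ref{main} holds for all projective Calabi--Yau manifolds.

\begin{thm}\label{CY}
For every $N$ there is a constant $C(N)$ with the following property. Let $X$ be a projective manifold of dimension $N$ with $K_X\sim_\Q0$, and let $H$ be an ample divisor. Then there is a dominant rational map from $X$, possibly to a point, whose very general fibre $Z$ is irreducible, has positive dimension and Kodaira dimension zero, and satisfies
$$
\eps(H)\le|Z|_H\le C(N)\,\eps(H).
$$
\end{thm}

\begin{remark}
The theorem of \cite{Ma1} is the implication $(2)\Rightarrow(1)$ of Theorem \ref{nef} for $X$ projective and $\alpha$ rational. For rational classes it has been superseded by the SYZ theorem of OpenAI \cite{O1} and Engel--Mauri \cite{EM}: a non-trivial nef line bundle $L$ with $q(L)=0$ defines a Lagrangian fibration. We use that theorem. It takes an integral nef isotropic class as given, whereas Theorems \ref{main} and \ref{nef} have to produce one. We also use the recent preprint \cite{O2} and, for Theorem \ref{CY} only, the preprint \cite{O3}. We make no assumption on $b_2(X)$ and do not use finiteness of deformation types.
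\end{remark}

\begin{remark}
The thresholds in Theorem \ref{nef} are optimal. The nef cone of a $K3$ surface with Picard lattice $\langle4\rangle\oplus\langle-8\rangle$ has irrational isotropic boundary rays. They induce nef isotropic classes $\alpha$ on the Hilbert scheme $X$ of $n$ points. For these classes (1) fails, although $2\nu(\alpha)=\dim X$ and $\eps(\alpha+t\omega)\le|X|_{\alpha+t\omega}=O(t^{1/2})$.

The exponent in Theorem \ref{main} (2) is optimal as well. To see this, take a Lagrangian fibration $f\colon X\to\PP^n$ with $X$ projective, add a large multiple of $f^*\mathcal O(1)$ to a K\"ahler class, and normalize. Subvarieties of fibres and preimages of linear subspaces then attain the exponent.

On the other hand, our constants are not explicit, and we do not know whether the map in Theorem \ref{CY} can be chosen holomorphic.
\end{remark}

\begin{remark}
An ample divisor $L$ with $\eps(L)>2\dim X$ has birational adjoint system $|K_X+L|$ \cite[Section 5.1]{La}. So Theorem \ref{main} gives a statement of Saint-Donat type. There is $B(n)$ such that, for $L$ ample on an irreducible symplectic $2n$-fold with $L^{2n}>B(n)$, the system $|L|$ is birational unless there is a Lagrangian fibration whose fibre satisfies $L^n\cdot A\le B(n)$.
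\end{remark}

\begin{remark}
The closest earlier results on Seshadri constants are due to Nakamaye \cite{Na} and Hwang--Keum \cite{HK}, who build on Ein--K\"uchle--Lazarsfeld \cite{EKL}. They show that a polarized manifold with small Seshadri constant carries a rational fibration. The point of Theorem \ref{main} is that, below a uniform threshold, there is a holomorphic Lagrangian one.

Claims \ref{HK} and \ref{EKL} are auxiliary. They carry the method of those papers over to K\"ahler classes by means of the Kiselman--Demailly attenuation of singularities. Claim \ref{gap} rests on the successive minima of Ambro--Ito \cite{AI}. The idea of combining subadjunction with uniform pluricanonical bounds goes back to Tsuji, Hacon--McKernan \cite{HM} and Takayama \cite{Ta}. The study of the divisor $M$ in Claim \ref{ample} starts from the arguments of \cite{Ma1} and Amerik--Campana \cite{AC}.
\end{remark}

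\section{Proof of Theorem \ref{main}}

\begin{say}\label{sesh}
Until Claim \ref{EKL}, $X$ is any compact K\"ahler manifold of dimension $N$. We write $\omega$ both for a K\"ahler class and for a K\"ahler form in it.

Let $N\ge2$ and let $\pi$ be the blow-up of $x$, with exceptional divisor $E$. By the Demailly--P\u aun criterion \cite{DP}, $\pi^*\omega-tE$ is K\"ahler exactly for $0<t<\eps(\omega,x)$, and the infimum defining $\eps(\omega,x)$ is attained. We call a subvariety attaining it \emph{extremal at $x$}. The K\"ahler cone is invariant under parallel transport among the very general members of a family \cite{DP}, and being K\"ahler is an open condition. Hence $\eps(\omega,x)=\eps(\omega)$ for very general $x$.

Let $W$ be extremal at $x$, of dimension $d$. \emph{If $\psi$ is $\omega$-psh with Lelong number $\delta>\eps(\omega,x)$ at $x$, then $\psi\equiv-\infty$ on $W$.} Otherwise $\psi$ gives a positive current in $\pi^*\omega-\delta E$ which can be restricted to the strict transform of $W$. Intersecting it with the $(d-1)$-st power of the nef class $\pi^*\omega-\eps(\omega,x)E$, we get $\int_W\omega^d\ge\delta\,\eps(\omega,x)^{d-1}\mult_xW$. This contradicts extremality.
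\end{say}

\begin{claim}\label{HK}
Assume that $N\eps(\omega)<|X|_\omega$. Then there is a non-constant meromorphic map $g$ from $X$ onto a compact complex space, holomorphic on a dense Zariski open set $X_0$, with the following property. If $W$ is extremal at a point of $X_0$, then $g$ is constant on $W\cap X_0$.
\end{claim}

\begin{proof}
Put $V=\int_X\omega^N$ and choose $N\eps(\omega)<t<t_1<V^{1/N}$.

\emph{Step 1: a function singular along the diagonal.}
Let $\gamma=p_1^*\omega+sp_2^*\omega$ on $X\times X$, with $s\gg0$. Blow up the diagonal $\Delta$, let $E$ be the exceptional divisor, and keep the name $\gamma$ for the pull-back. Since $E$ is a $\PP^{N-1}$-bundle over $X$ and $s$ is large, $(\gamma-uE)|_E$ is K\"ahler for $0<u\le t_1$. Its volume is
$$
\binom{2N-1}{N}s^NVu^{N-1}+O(s^{N-1}),
$$
uniformly in $u$.

Let $u_0$ be the supremum of the $u$ for which $\gamma-uE$ is big. For $0<u<u_0$ the divisor $E$ meets the K\"ahler locus of $\gamma-uE$. Indeed, take a K\"ahler current with analytic singularities for a larger value of $u$, remove its component along $E$, and form a convex combination with a K\"ahler form for a small value of $u$. By \cite[Theorem C]{WN}, $-\frac{d}{du}\vol(\gamma-uE)$ is therefore $2N$ times the restricted volume along $E$. The restricted volume is at most the volume of the restricted class. Integrating, we obtain
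$$
\vol(\gamma-uE)\ge\binom{2N}{N}s^NV\,(V-u^N)-O(s^{N-1})
\qquad(0\le u\le\min\{u_0,t_1\}).
$$
The volume is continuous and vanishes at $u_0$. Hence $u_0>t_1$ for large $s$.

Push a K\"ahler current in $\gamma-t_1E$ down to $X\times X$ and apply Demailly's regularization \cite{De}. We obtain a $\gamma$-psh function $\varphi$ with Lelong number $>t$ along $\Delta$, which is locally of the form $\kappa\log\sum_k|h_k|+O(1)$ with $h_k$ holomorphic.

\emph{Step 2: a subvariety $R\subset X\times X$.}
Put $v(z,x)=\kappa\min_k\ord_xh_k(z,\cdot)$, the Lelong number of $\varphi(z,\cdot)$ at $x$. For $c\ge0$ the set $Y_c=\{v>c\}$ is a proper analytic subset of $X\times X$, and $\Delta\subset Y_t$. Put $\delta=t/N>\eps(\omega)$. Choose irreducible components $R_j$ of $Y_{j\delta}$ such that
$$
\Delta\subset R_N\subset R_{N-1}\subset\dots\subset R_0 .
$$
Their dimensions lie between $N$ and $2N-1$, so two consecutive ones coincide. Thus, for some $c\ge0$, there is a component $R\supset\Delta$ of $Y_c$ on which $v>c+\delta$.

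At a general point, $R$ is smooth and submersive over the first factor. So the generic order of $h_k$ along $R$ can be computed on the slices $\{z\}\times X$. It follows that $\kappa\ord h_k\ge c+\delta$ at the general point of $R$, hence at every point of $R$.

Fix $(z_0,x)\in R$. Take coordinates $w$ centred at $x$ and a local potential $\rho$ of $\omega$, both defined near the closed unit ball. Set
$$
\psi(z)=\inf_{0<r<1}\Bigl\{\sup_{|w|\le r}\bigl(\varphi(z,w)+s\rho(w)\bigr)-c\log r\Bigr\}.
$$
By Kiselman's minimum principle \cite{Ki}, $\psi$ is $\omega$-psh on $X$ or identically $-\infty$. If $v(z,x)\le c$, the supremum is at least $c\log r-O(1)$, so $\psi(z)$ is finite. Taking $r=|z-z_0|$ shows that $\psi(z)\le\delta\log|z-z_0|+O(1)$ near $z_0$. By \ref{sesh}, every $W$ extremal at $z_0$ satisfies $W\times\{x\}\subset Y_c$.

Let $R^\circ$ be the set of points of $R$ which lie on no other component of $Y_c$. We have shown that
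\begin{equation}\label{sat}
W\times\{x\}\subset R\quad\text{if $(z_0,x)\in R^\circ$ and $W$ is extremal at $z_0$.}
\end{equation}

\emph{Step 3: the map $g$.}
Put $R^z=\{x:(z,x)\in R\}$. Choose $X_0$ such that, over $X_0$, the first projection $R\to X$ is flat with reduced fibres and $R^\circ$ is dense in every fibre. Then $g(z)=[R^z]$ defines a meromorphic map to the cycle space of $X$, holomorphic on $X_0$. It is not constant, because $z\in R^z\ne X$. Let $W$ be extremal at $z\in X_0$ and let $z'\in W\cap X_0$. By \eqref{sat} we have $R^z\subset R^{z'}$. Both sets have the same pure dimension and the same volume, so they are equal.
\end{proof}

\begin{claim}\label{EKL}
Let $b>\eps(\omega)$ and let $\Sigma$ be a countable union of proper analytic subsets of $X$. Then there is a subvariety $Z\not\subset\Sigma$ of positive dimension with $|Z|_\omega\le Nb$.
\end{claim}

\begin{proof}
We use induction on $N$. If $|X|_\omega\le Nb$, as is the case for $N=1$, we take $Z=X$.

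Otherwise Claim \ref{HK} applies. Let $F$ be the closure of the component of the fibre of $g|_{X_0}$ through a general point outside $\Sigma$. A subvariety which is extremal at a general point of $F$ lies in $F$. In particular $0<\dim F<N$.

Take a resolution $\pi\colon\tilde F\to F$ with a K\"ahler class $\omega'$, and put $\omega_k=\pi^*\omega+\omega'/k$. Choose a general $y\in\tilde F$ with $\eps(\omega_k,y)=\eps(\omega_k)$ for all $k$. The strict transform of a subvariety extremal at $\pi(y)$ shows that $\eps(\omega_k)<b$ for large $k$. Apply the induction hypothesis to $\omega_k$ and to the union of $\pi^{-1}(\Sigma)$ with the exceptional locus. It gives a subvariety $\tilde Z$, and $Z=\pi(\tilde Z)$ satisfies $|Z|_\omega\le|\tilde Z|_{\omega_k}\le Nb$.
\end{proof}

\begin{say}\label{minima}
Next let $H$ be an ample $\Q$-divisor on a projective manifold $X$ of dimension $N$. Let $B_t(x)$ be the intersection of the supports of all effective $D\sim_\Q H$ with $\mult_xD>t$. The successive minima of \cite{AI} are
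$$
\eps_j=\inf\{t:\operatorname{codim}_xB_t(x)<j\}\qquad(x\text{ very general}).
$$
By \cite{AI} they satisfy
\begin{equation}\label{mink}
\eps_1\ge\dots\ge\eps_N=\eps(H),\qquad \eps_1\ge|X|_H,\qquad H^N\le N!\,\eps_1\cdots\eps_N .
\end{equation}
For rational $t$ and very general $x$, the set $B_t(x)$ is the fibre over $x$ of an algebraic subset of $X\times X$.

We need the differentiation lemma (\cite[Section 2]{EKL}, \cite[Section 3]{AI}). If $x$ is very general, $t$ is rational and $Z\ni x$ is a component of $B_t(x)$, then
\begin{equation}\label{diff}
\mult_ZD\ge\mult_xD-t\qquad\text{for all effective }D\sim_\Q H .
\end{equation}
We recall the reason. Both $Z$ and a section of $kH$ defining $D$ move with $x$. If the family of sections has order $j$ along the family of the $Z$, then some derivative of order $j$ with respect to $x$ does not vanish on the general $Z$. Its order at $x$ is thus at most $kt$, and it is at least $k\mult_xD-j$.

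We also need Kawamata's subadjunction, combined with tie breaking \cite[Sections 8.6 and 8.7]{Ko}. Let $\Gamma\ge0$ be a $\Q$-divisor and let $Z$ be a component of the non-klt locus of $(X,\Gamma)$, with the pair log canonical at the generic point of $Z$. Then, for every ample $\Q$-divisor $H'$, there is $\Theta\ge0$ on the normalization $Z^\nu$ with $(K_X+\Gamma+H')|_{Z^\nu}\sim_\Q K_{Z^\nu}+\Theta$.
\end{say}

\begin{claim}\label{gap}
For $N\ge2$ and $0<\eta<1$ there is $C=C(N,\eta)$ with the following property. Assume that $K_X\sim_\Q0$ and $|X|_H>C\eps$, where $\eps=\eps(H)$. Then there is a dominant rational map $g\colon X\dashrightarrow S$ whose very general fibre $Z$ is irreducible of dimension $d$, with $0<d<N$, and satisfies:
\begin{enumerate}
\item $|Z|_H\le C\eps$.
\item $K_{Z^\nu}+\Theta\sim_\Q\lambda H|_{Z^\nu}$ for some $\Theta\ge0$ and $\lambda>0$ with $\lambda H^d\cdot Z\le\eta\,\eps^{d-1}$.
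\item A resolution $\tilde Z$ has $h^0(mK_{\tilde Z})\le1$ for $0<m<1/\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $Q=3N2^NN!/\eta$. Define $u_N=1$ and $u_j=Qu_{j+1}^N$ for $j<N$, and let $C=2^NN!\,u_1$. By \eqref{mink} there is a largest $i$ with $\eps_i>u_i\eps$, and $i<N$. With $u=u_{i+1}$ we have
$$
\eps_{i+1}\le u\eps,\qquad \eps_i>Qu^N\eps\ge8u\eps .
$$
Choose rational numbers $t,t'$ with $\eps_{i+1}<t<\eps_i/4$ and $3\eps_i/4<t'<\eps_i$. For very general $x$, both $B_t(x)$ and $B_{t'}(x)$ have codimension $i$ at $x$. So they have a common component $Z\ni x$ of dimension $d=N-i$.

Let $y$ be a very general point of $Z$. It is then a very general point of $X$. By \eqref{diff}, every effective $D\sim_\Q H$ with $\mult_xD>t'$ has $\mult_yD>t'-t>t$. Hence $B_t(y)\subset B_{t'}(x)$, and the latter set coincides with $Z$ near $y$. As $B_t(y)$ has codimension $i$ at $y$, its only component through $y$ is $Z$. Sending a point $y$ to the component of $B_t(y)$ through $y$ therefore defines a rational map $g$ to the Chow variety, and its very general fibres are the subvarieties $Z$.

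By the definition of the $\eps_j$, we can choose successively effective divisors $D_1,\dots,D_i\sim_\Q H$ which intersect properly near $x$ and have $\mult_xD_j>3\eps_j/4$. By \eqref{diff}, $\mult_ZD_j>\eps_j/2$. Intersect them one at a time, keeping only the components which contain $Z$. Since $H$ is ample, this gives
$$
(H^d\cdot Z)\prod_{j\le i}\frac{\eps_j}{2}\le H^N .
$$
Together with \eqref{mink} we obtain $H^d\cdot Z\le2^NN!\,(u\eps)^d$. This proves (1).

For sufficiently divisible $k$, the members of $|kH|$ with multiplicity $>kt'$ at $x$ have base locus $B_{t'}(x)$. By \eqref{diff} they have multiplicity $>k\eps_i/2$ along $Z$. So the log canonical threshold of this system at the generic point of $Z$ is at most $2N/(k\eps_i)$. Let $\Gamma$ be this threshold times the average of many general members. Then $\Gamma\sim_\Q\lambda_0H$ with $\lambda_0\le2N/\eps_i$, and subadjunction applies to $(X,\Gamma)$ and $Z$. Take a rational $\lambda$ with $2N/\eps_i<\lambda<3N/\eps_i$. Then
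$$
\lambda H^d\cdot Z\le\frac{3N\,2^NN!\,(u\eps)^d}{Qu^N\eps}\le\eta\,\eps^{d-1},
$$
which proves (2).

Finally, let $y$ be a very general point of $Z$. Since $\eps(H,y)=\eps$, every effective $\Q$-divisor $G$ on $Z^\nu$ satisfies
\begin{equation}\label{deg}
H^{d-1}\cdot G\ge\eps^{d-1}\mult_yG .
\end{equation}
If $h^0(mK_{\tilde Z})\ge2$, some $G\in|mK_{Z^\nu}|$ passes through $y$. By \eqref{deg} and part (2) of the claim, $\eps^{d-1}\le m\eta\,\eps^{d-1}$. This proves (3).
\end{proof}

\begin{say}\label{facts}
For the rest of this section $X$ is irreducible symplectic. We use the following known facts.

(a) We have $\int_X\beta^{2n}=c_Xq(\beta)^n$ with $c_X>0$, and $q$ has signature $(1,b_2-3)$ on $H^{1,1}(X,\R)$. A divisor moving without fixed components has $q\ge0$. The manifold $X$ is projective if and only if $q$ takes a positive value on $\NS(X)$ \cite{Hu1}. Classes in the positive cone are big \cite{Bo2}. A class in the positive cone is K\"ahler if it is positive on all curves, and a class in its closure is nef if it is non-negative on all curves \cite{Bo1,Hu2}. The degree on a curve is given by $q(\cdot,\xi)$ for some $\xi\in\NS(X)_\Q$.

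(b) A multiple of a non-trivial nef line bundle with $q=0$ defines a Lagrangian fibration (\cite{O1}, \cite[Theorem 1.2]{EM}).

(c) If $X$ is projective, a divisor moving without fixed components becomes nef on some birational projective irreducible symplectic manifold \cite{MZ}. The pull-back of an ample divisor by an almost holomorphic Lagrangian fibration is nef on $X$ itself \cite[Theorem 1.1]{Ma2}.

(d) Let $f\colon X\to B$ be a Lagrangian fibration. A smooth fibre $A$ is an abelian variety, and $H^2(X,\R)\to H^2(A,\R)$ has rank one \cite{Ma3}. The degenerate twistor deformations of $X$ are irreducible symplectic structures on the same smooth manifold, for which $f$ remains a Lagrangian fibration with the same base and the same smooth fibres \cite{Ve,SV}. Their periods are $\sigma+tf^*L_B$, with $L_B$ ample and $t\in\C$. Some such period is orthogonal to a rational class of positive square, so one of these deformations is projective. By \cite{O2} the base of a projective Lagrangian fibration is a projective space. Hence $B\cong\PP^n$.

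We call $\ell=f^*c_1(\mathcal O(1))$ the class of $f$. Since $\ell^n=[A]$, comparing the coefficients of $s^n$ in $\int_X(\omega+s\ell)^{2n}=c_Xq(\omega+s\ell)^n$ gives
\begin{equation}\label{fuj}
|A|_\omega=2c_X^{1/n}\binom{2n}{n}^{-1/n}q(\omega,\ell),
\qquad\text{while}\qquad |X|_\omega^2=c_X^{1/n}q(\omega).
\end{equation}
The classes $\ell,\ell'$ of two different fibrations are not proportional, so $q(\ell,\ell')\ge1$.
\end{say}

\begin{claim}\label{ample}
There is $C_1=C_1(n)$ such that $\mu(H)\le C_1\eps(H)$ whenever $X$ is projective and $H\in\NS(X)_\R$ is ample.
\end{claim}

\begin{proof}
Both $\mu$ and $\eps$ are homogeneous and do not decrease when a K\"ahler class is added. So they are continuous on the K\"ahler cone, and we may assume that $H$ is rational.

By \cite[Theorem 1.2]{BZ}, the Iitaka fibration of a projective manifold is defined by a pluricanonical system whose degree depends only on the dimension, on the least non-vanishing pluricanonical degree of the very general fibre, and on the middle Betti number of a smooth model of the canonical cover of that fibre. Hence one degree $m=m(n)$ works in dimension $\le2n$ whenever the fibre is a point or an abelian variety. Fix $0<\eta<\min\{1/m,1/4\}$ and put $C_1=C(2n,\eta)$.

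If $|X|_H\le C_1\eps(H)$ there is nothing to prove. Otherwise let $g\colon X\dashrightarrow S$ and $Z$ be as in Claim \ref{gap}. It suffices to show that $Z$ is a fibre of a Lagrangian fibration of $X$.

\emph{Step 1: $Z$ is a fibre on a birational model.}
Let $\pi\colon Y\to X$ be a resolution on which $g$ becomes a morphism $g_Y$, and let $\tilde Z$ be the very general fibre of $g_Y$. Put $M=\pi_*g_Y^*L_S$, with $L_S$ very ample. The divisor $\pi^*M-g_Y^*L_S$ is exceptional, and $K_Y$ is effective and contains every exceptional divisor. Hence $K_{\tilde Z}-\delta\pi^*M|_{\tilde Z}$ is $\Q$-effective for small rational $\delta>0$.

If $q(M)>0$, then $M$ is big and $\tilde Z$ is of general type. This gives $h^0(mK_{\tilde Z})\ge2$, contrary to Claim \ref{gap} (3). So $q(M)=0$. By \ref{facts} (b) and (c), a multiple $kM$ defines a Lagrangian fibration $f'\colon X'\to B'$ of a birational irreducible symplectic manifold.

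The map $g$ is given by a subsystem of $|M|$, so it factors rationally through $f'$. Thus a smooth model of $Z$ is fibred over a variety of some dimension $e\ge0$, and the general fibres are smooth fibres of $f'$. The comparison of $K_{\tilde Z}$ with $M$ gives $\kappa(\tilde Z)\ge e$. As the fibres are abelian varieties, this is the Iitaka fibration. If $e>0$ we again get $h^0(mK_{\tilde Z})\ge2$. Hence $e=0$ and $d=n$, and $Z$ is the strict transform of a very general fibre $A$ of $f'$.

\emph{Step 2: no divisor of $Z^\nu$ is exceptional over $A$.}
We may assume that $\tilde Z$ has birational morphisms $p\colon\tilde Z\to Z^\nu$ and $r\colon\tilde Z\to A$. Then
$$
K=p_*K_{\tilde Z/A}=\sum k_EE
$$
is a canonical divisor of $Z^\nu$. Here $E$ runs over the prime divisors of $Z^\nu$ which are exceptional over $A$, and $k_E\ge1$. Suppose that $K\ne0$.

The divisor $D=K+\Theta\sim_\Q\lambda H|_{Z^\nu}$ is effective and ample. Put $\theta=r_*p^*D$. By the negativity lemma, $r^*\theta\ge p^*D$. Let $w$ be the largest multiplicity of $\theta$ at a point of $A$. The pair $(A,\theta/w)$ is log canonical, so
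$$
k_E\le\ord_E(r^*\theta)\le w(k_E+1)\le2wk_E .
$$
Hence $w\ge1/2$. Along the other prime divisors of $Z^\nu$, the coefficients of $p_*r^*\theta$ and $D$ agree. Therefore
$$
p_*r^*\theta\le D+2wK\le(1+2w)D\le4wD .
$$
Now translate $\theta$ so that it has multiplicity $w$ at a very general point. This does not change the number $H^{n-1}\cdot p_*r^*\theta=p^*H^{n-1}\cdot r^*\theta$. By \eqref{deg} and Claim \ref{gap} (2),
$$
w\,\eps(H)^{n-1}\le4w\,H^{n-1}\cdot D\le4w\eta\,\eps(H)^{n-1}.
$$
This contradicts $\eta<1/4$.

\emph{Step 3: the fibration is holomorphic on $X$.}
The manifolds $X$ and $X'$ share an open set $U$ whose complement has codimension $\ge2$ in both. Since $A$ is a general fibre, $A\setminus U$ has codimension $\ge2$ in $A$.

Take $M_0\in|kM|$ whose transform on $X'$ is disjoint from $A$. If $M_0$ met $Z$, it would cut out a non-zero divisor on $Z^\nu$ lying over $X\setminus U$. Its components would be exceptional over $A$, contrary to Step 2. So $Z$ is disjoint from the base locus of $|kM|$, and $X\dashrightarrow B'$ is almost holomorphic. By \ref{facts} (c), $M$ is nef. By \ref{facts} (b), it defines a Lagrangian fibration of $X$, and $Z$ is a fibre.
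\end{proof}

\begin{claim}\label{fibred}
Let $f\colon X\to\PP^n$ be a Lagrangian fibration with smooth fibre $A$, and let $\omega$ be a K\"ahler class with $|X|_\omega=1$. Put $C_2=\max\{4,2n,C_1\}$. If a subvariety $Z$ of dimension $d$ passes through a very general point and $e=\dim f(Z)$, then
$$
\int_Z\omega^d\ge C_2^{-d}\,|A|_\omega^{\,d-2e}.
$$
\end{claim}

\begin{proof}
We first show that every positive-dimensional subvariety $W$ of a very general fibre $A$ satisfies
\begin{equation}\label{infibre}
|W|_\omega\ge|A|_\omega/C_1 .
\end{equation}
By \ref{facts} (d), the ratio $|W|_\omega/|A|_\omega$ does not depend on $\omega$ and is unchanged by a degenerate twistor deformation. So for \eqref{infibre} we may assume that $X$ is projective and replace $\omega$ by an ample divisor $H$.

Let $\ell$ be the class of $f$ and put $H_s=H+s\ell$. As $s\to\infty$ we have $|X|_{H_s}\to\infty$, and $q(H_s,\ell')\ge s$ for the class $\ell'$ of any other fibration. By \eqref{fuj}, $\mu(H_s)=|A|_H$ for large $s$. Fix such an $s$. A very general fibre contains a point $x$ with $\eps(H_s,x)=\eps(H_s)\ge|A|_H/C_1$, by Claim \ref{ample}. A translate of $W$ passes through $x$, and $|W|_H=|W|_{H_s}$. This proves \eqref{infibre}.

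We return to the given $X$ and $\omega$. Put $a=|A|_\omega$ and $\tau=1/(4a)$. By \eqref{fuj} and $\binom{2n}{n}<4^n$, we have $2\tau q(\omega,\ell)<q(\omega)$. So $\omega-\tau\ell$ lies in the positive cone and is big. We may assume that $Z$ is not contained in the singular set of a fixed K\"ahler current with analytic singularities in this class. Then $\int_Z(\omega-\tau\ell)\ell^j\omega^{d-j-1}\ge0$ for $0\le j<d$. Let $Z_b$ be a very general fibre of $Z\to f(Z)$. Using \eqref{infibre}, we get
$$
\int_Z\omega^d\ge\tau^e\int_Z\ell^e\omega^{d-e}\ge\tau^e\int_{Z_b}\omega^{d-e}\ge(4a)^{-e}(a/C_1)^{d-e}.
$$
The claim follows.
\end{proof}

This estimate is too weak when $2e>d$ and $|A|_\omega$ is large. The next two claims deal with that case.

\begin{claim}\label{nonproj}
Assume that $X$ is not projective and that $2n\,\eps(\omega)<|X|_\omega$ for some K\"ahler class $\omega$. Then $X$ has a Lagrangian fibration $f$, and $2\dim f(Z)\le\dim Z$ for every subvariety $Z$.
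\end{claim}

\begin{proof}
The image of the map $g$ of Claim \ref{HK} is dominated by $X$, so it has a smooth K\"ahler model $S$. We have $0<\dim S<2n$. A holomorphic $2$-form on $S$ pulls back to a degenerate holomorphic $2$-form on $X$, which must vanish. Hence $S$ is projective.

The pull-back $M\ne0$ of a very ample divisor moves without fixed components, so $q(M)\ge0$. Since $q\le0$ on $\NS(X)$, the class $M$ is isotropic and orthogonal to $\NS(X)$. It therefore has degree zero on all curves, and it is nef by \ref{facts} (a). By \ref{facts} (b) it defines a Lagrangian fibration $f$. Let $\ell$ be the class of $f$.

Let $T=\NS(X)^\perp\subset H^2(X,\Q)$. This is the smallest rational subspace whose complexification contains $\sigma$, and $\ell\in T\subset\ell^\perp$. The Hodge structure $\bar T=T/\Q\ell$ is polarized by $q$. It is irreducible by the minimality of $T$.

Let $G$ be the Hodge group of $T$. It fixes $\ell$, and its image in $\mathrm{GL}(\bar T)$ is reductive. The kernel of $G\to\mathrm{GL}(\bar T)$ is a rational $G$-submodule of the irreducible module $\operatorname{Hom}(\bar T,\Q\ell)$. If it were zero, $G$ would be reductive and $\Q\ell$ would have a complementary Hodge substructure in $T$, contrary to minimality. So the kernel is the whole module, and $\sigma+t\ell\in G(\C)\sigma$ for all $t\in\C$.

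Let $\tilde Z$ be a K\"ahler resolution of $Z$ and let $2j>\dim Z$. The kernel of $\operatorname{Sym}^jT\to H^{2j}(\tilde Z,\Q)$ is a Hodge substructure, so it is stable under $G$. Its complexification contains $\sigma^j$, hence all $(\sigma+t\ell)^j$, hence $\ell^j$. Thus $\dim f(Z)<j$.
\end{proof}

\begin{claim}\label{convex}
Assume that $X$ is projective, and let $\omega$ be a K\"ahler class. Then there is an ample $H\in\NS(X)_\R$ such that $|X|_H=|X|_\omega$ and $|Z|_H\le|Z|_\omega$ for every subvariety $Z$ of positive dimension.
\end{claim}

\begin{proof}
Write $\omega=H_0+\gamma_0$, with $H_0\in\NS(X)_\R$ and $\gamma_0$ orthogonal to $\NS(X)$. We may assume that $\gamma_0\ne0$, so that $q(\gamma_0)<0$. The class $\gamma_0$ has degree zero on all curves, and $H_0$ lies in the positive cone. Hence $H_0$ is ample by \ref{facts} (a).

Rescale $H_0$ and $\gamma_0$ by positive factors to classes $H$ and $\gamma$ with $q(H)=-q(\gamma)=q(\omega)$. The classes $\alpha_\pm=(H\pm\gamma)/2$ are isotropic, and they are nef by \ref{facts} (a). Moreover $\omega=e^{s_0}\alpha_++e^{-s_0}\alpha_-$ for some $s_0\in\R$. With $d=\dim Z$, the function
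$$
\Phi(s)=\int_Z(e^s\alpha_++e^{-s}\alpha_-)^d
$$
is a non-negative combination of exponentials, so it is convex. We have $\Phi'(0)=d\int_ZH^{d-1}\gamma=0$, because $H^{d-1}\cdot Z$ is a real combination of classes of curves. Hence $\Phi(s_0)\ge\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We normalize $|X|_\omega=1$, so that $\mu=\mu(\omega)\le1$. Let $Z$ be a subvariety of dimension $d>0$ through a very general point, and put $k=\min\{d,2n-d\}$. We show that
\begin{equation}\label{goal}
\int_Z\omega^d\ge C_2^{-d}\mu^{k}.
\end{equation}

Suppose that $f$ is a Lagrangian fibration and that $e=\dim f(Z)$ satisfies $2e\le d$. Since $e\ge\max\{0,d-n\}$, we have $0\le d-2e\le k$. Also $|A|_\omega\ge\mu$. So in this case \eqref{goal} follows from Claim \ref{fibred}.

Let $X$ be non-projective. If $\eps(\omega)\ge1/(2n)$, then $|Z|_\omega\ge1/(2n)$ and \eqref{goal} holds. Otherwise Claim \ref{nonproj} puts us in the case just treated.

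Let $X$ be projective, and take $H$ as in Claim \ref{convex}. If $\mu(H)=1$, then Claim \ref{ample} gives $|Z|_\omega\ge|Z|_H\ge\eps(H)\ge1/C_1$. If $\mu(H)<1$, fix a Lagrangian fibration $f$ with $|A|_H<1$. Only the case $2e>d$ remains. There Claim \ref{fibred}, applied to $H$, gives
$$
\int_Z\omega^d\ge\int_ZH^d\ge C_2^{-d}|A|_H^{\,d-2e}\ge C_2^{-d}.
$$

This proves \eqref{goal}, and hence assertion (2) with $c(n)=C_2^{-2n}$. In particular $|Z|_\omega\ge\mu/C_2$ for every $Z$ through a very general point. By Claim \ref{EKL},
$$
\eps(\omega)\ge\frac{\mu}{2nC_2}\ge c(n)\mu .
$$
Finally, $\eps(\omega)\le\mu$, because a very general point lies on $X$ and on a smooth fibre of any given Lagrangian fibration.
\end{proof}

\section{Proofs of Theorems \ref{nef} and \ref{CY}}

\begin{proof}[Proof of Theorem \ref{nef}]
Smooth fibres are abelian varieties, so (1) implies (2). Clearly (2) implies (3).

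Put $\omega_t=\alpha+t\omega$ and assume (3). At a very general point $x$ we have $\eps(\omega_t,x)=\eps(\omega_t)$ for all rational $t>0$, hence for all $t>0$ by continuity. If $Z\ni x$ has dimension $d>2\nu$, where $\nu=\nu(\alpha|_Z)$, then
$$
\eps(\omega_t)\le|Z|_{\omega_t}=O(t^{1-\nu/d})=o(t^{1/2}).
$$
This is (4).

Assume (4). By Theorem \ref{main}, $\mu(\omega_t)=o(t^{1/2})$. On the other hand $q(\omega_t)\ge2t\,q(\alpha,\omega)$, and $q(\alpha,\omega)>0$. By \eqref{fuj}, for every small $t$ there is therefore a Lagrangian fibration whose class $\ell_t$ satisfies $q(\omega_t,\ell_t)=o(t^{1/2})$.

Let $t\le t'\le2t$. The Cauchy--Schwarz inequality on the negative definite space $\omega_t^\perp\subset H^{1,1}(X,\R)$ gives
$$
q(\ell_t,\ell_{t'})\le\frac{2\,q(\omega_t,\ell_t)\,q(\omega_t,\ell_{t'})}{q(\omega_t)}
\le\frac{q(\omega_t,\ell_t)\,q(\omega_{t'},\ell_{t'})}{t\,q(\alpha,\omega)}=o(1).
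$$
Classes of different fibrations have product at least $1$. So $\ell_t$ equals a fixed class $\ell$ for all small $t$. Letting $t\to0$, we get $q(\alpha,\ell)=0$. Both classes lie in the closure of the positive cone, so they are proportional. This is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CY}]
We may assume that $N\ge2$. By \cite{O3}, in each dimension a single pluricanonical degree defines the Iitaka fibration of every projective manifold of non-negative Kodaira dimension. So there is $m=m(N)$ such that $h^0(mK)\ge2$ for all projective manifolds of dimension less than $N$ and positive Kodaira dimension. Take $0<\eta<1/m$, and let $C(N)$ be the constant $C(N,\eta)$ of Claim \ref{gap}.

If $|X|_H\le C(N)\eps(H)$, we take the constant map. Otherwise we take the map of Claim \ref{gap}. Its very general fibre $Z$ satisfies $\eps(H)\le|Z|_H\le C(N)\eps(H)$. The canonical divisor of a resolution of the map is $\Q$-effective, so $\kappa(\tilde Z)\ge0$ by adjunction. By Claim \ref{gap} (3) and the choice of $m$, we have $\kappa(\tilde Z)=0$.
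\end{proof}

\begin{thebibliography}{BCE}

\bibitem[AI]{AI} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020); arXiv:1901.09341.

\bibitem[AC]{AC} E.~Amerik and F.~Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4 (2008).

\bibitem[BCE]{BCE} Th.~Bauer, F.~Campana, Th.~Eckl et al., \emph{A reduction map for nef line bundles}, in Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[BZ]{BZ} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem[Bo1]{Bo1} S.~Boucksom, \emph{Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne}, C. R. Acad. Sci. Paris 333 (2001).

\bibitem[Bo2]{Bo2} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

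\bibitem[De]{De} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[DP]{DP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[EKL]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[EM]{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006).

\bibitem[Hu1]{Hu1} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem[Hu2]{Hu2} D.~Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003).

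\bibitem[HK]{HK} J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).

\bibitem[Ki]{Ki} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Ma1]{Ma1} D.~Matsushita, \emph{On nef reductions of projective irreducible symplectic manifolds}, arXiv:math/0601114.

\bibitem[Ma2]{Ma2} D.~Matsushita, \emph{On almost holomorphic Lagrangian fibrations}, Math. Ann. 358 (2014); arXiv:1209.1194.

\bibitem[Ma3]{Ma3} D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, in K3 surfaces and their moduli, Progr. Math. 315, 2016.

\bibitem[MZ]{MZ} D.~Matsushita and D.-Q.~Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, arXiv:0907.5311.

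\bibitem[Na]{Na} M.~Nakamaye, \emph{Seshadri constants and the geometry of surfaces}, J. Reine Angew. Math. 564 (2003).

\bibitem[O1]{O1} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026, github.com/openai/math.

\bibitem[O3]{O3} OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint, 2026, github.com/openai/math.

\bibitem[SV]{SV} A.~Soldatenkov and M.~Verbitsky, \emph{Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv:2407.07867.

\bibitem[Ta]{Ta} S.~Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. 165 (2006).

\bibitem[Ve]{Ve} M.~Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, arXiv:1311.5073.

\bibitem[WN]{WN} D.~Witt Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, arXiv:2103.03660.

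\end{thebibliography}

\end{document}
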